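# Discernibility without definability in models of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every countable model of ZFC has an extension with the same ordinals in which any two sets are distinguished by a parameter-free formula, yet no well-order of the universe is definable, even with parameters. In particular, over ZFC a definable linear order of the universe does not yield a definable well-order. A second extension has a parameter-free definable linear order of the universe, but contains distinct sets that no formula with ordinal parameters distinguishes. These results answer a question of Hamkins and prove, in the presence of the axiom of choice, a conjecture of Enayat. No large cardinals are used.

## 1. Introduction

A model is *pointwise definable* if each element is definable without parameters. It is *Leibnizian* if any two elements are distinguished by a formula without parameters. Hamkins, Linetsky and Reitz [HLR] proved that every countable model of ZFC, or of Gödel–Bernays set theory with global choice (GBC), has a pointwise definable extension with the same ordinals in which all the original classes are definable. Is there any other way for a model of ZFC to tell all its sets apart, one that does not produce a definable well-order?

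Both properties have first-order counterparts. A completion of ZF has a pointwise definable model exactly when it contains $V=\mathrm{HOD}$. By a theorem of Mycielski ([My]; see [E2]), it has a Leibnizian model exactly when it contains the *Leibniz–Mycielski axiom*:

> **LM.** For all $x\ne y$, some ordinal definable set contains $y$ but not $x$.

This is equivalent by reflection to the usual formulation in terms of the structures $V_\alpha$; see [FGH, §3]. Enayat [E1] proved that LM is also equivalent to the existence of a parameter-free definable injection of $V$ into the class of sets of ordinals. We have
$$V=\mathrm{HOD}\ \Longrightarrow\ \mathrm{LM}\ \Longrightarrow\ V\text{ has a parameter-free definable linear order}.\tag{1}$$
For the second implication, put $x<y$ if the first OD set separating them contains $y$.

### Previous results

- Enayat [E1] showed that ZFC does not prove LM. Solovay showed that ZF + LM does not prove the axiom of choice (see [E1]). So the first implication in (1) does not reverse over ZF, but that argument says nothing about ZFC.
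- Enayat conjectured that neither implication reverses [E1, Conjecture 4.3.2]. Fuchs, Gitman and Hamkins restate the problem in [FGH, §3].
- Hamkins [H] showed that ZFC does not prove the existence of a definable linear order of $V$. He asked in 2012 whether a model of ZFC can have a linear order of its universe but no well-order.
- Holy, Palmer and Schilhan announced in 2025 that Gödel–Bernays set theory with choice for sets is consistent with a class linear order of $V$ and no class well-order [HPS]. That statement, which I know only from their announcement, asserts neither the definability of the order nor LM.

### New results

Call $N$ a *defining extension* of $M$ if $N$ is a model of ZFC extending $M$, with the same ordinals, in which every set and class of $M$ is definable without parameters.

**Theorem A.** *Every countable model of ZFC or GBC has a defining extension $N$ such that:*

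1. *$N$ is Leibnizian. In particular, it satisfies LM and has a parameter-free definable linear order of its universe.*
2. *$N\models\forall x\,\exists y\ (y\notin\mathrm{OD}(x))$. Hence no well-order of its universe is definable, even with parameters.*

**Theorem B.** *Every countable model of ZFC or GBC has a defining extension $N$ such that:*

1. *$N$ has a parameter-free definable linear order of its universe.*
2. *$N$ contains a family $\langle a_t:t\in\mathbb Q\rangle$ of distinct countable sets of reals that is order-indiscernible for formulas with ordinal parameters. In particular, LM fails.*

Thus, if ZFC is consistent, both implications in (1) are strict over ZFC, and Hamkins's question has a positive answer with a parameter-free definable order. Section 6 gives consequences for Kelley–Morse set theory and for a question of [FGH] about Ehrenfeucht's lemma.

### Method

A group acts on a forcing, and we make the orbit of the generic ordinal definable. Every set is then a value of an OD function on that orbit. For Theorem A we arrange that distinct fibres of every such function are separated by forcing conditions, which gives LM. On the other hand, the group is larger than every antichain, so no condition isolates the generic in its orbit.

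The proofs use McAloon's coding into the continuum function [Mc] and almost disjoint coding [JS], in forms related to those of Harrington [Ha] and Lücke [L]. A definable orbit without definable members appears in Kanovei–Lyubetsky [KL]. The Ramsey argument in Lemma 5.1 adapts ideas from Pestov's proof that $\mathrm{Aut}(\mathbb Q,<)$ is extremely amenable [P].

**Conventions.** Stronger conditions are smaller. The notation $p\wedge q\Vdash\varphi$ means that every common extension of $p$ and $q$ forces $\varphi$. Automorphisms act on names so that $(\gamma\tau)^{K}=\tau^{\gamma^{-1}K}$. The arguments are internal to a ground model or its extension, so they apply as usual to ill-founded models.

## 2. A coding framework

Let $M$ be the given model. By [HLR], it has a pointwise definable defining extension $M'$. Since $M'\models V=\mathrm{HOD}$, it satisfies GBC with its definable classes. Force GCH over $M'$ by the standard class iteration. We obtain a countable model $W\models\mathrm{GBC}+\mathrm{GCH}$ in which $M'$ is a class.

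In $W$, fix a bijective enumeration $\langle w_\eta:\eta\in\mathrm{Ord}\rangle$ of all sets. Fix also an enumeration $\langle e_\beta:\beta\in\mathrm{Ord}\rangle$ of all sets of ordinals, whose even-indexed terms are exactly the sets of ordinals in $M'$.

### The product

Put $\lambda_\alpha=\aleph_{\omega\cdot\alpha}$ and $\kappa_\alpha=\lambda_\alpha^{++}$, computed in $W$. Suppose we are given posets $P_\alpha$, for $\alpha\in\mathrm{Ord}$, such that:

- $|P_\alpha|<\lambda_{\alpha+1}$ and $P_\alpha$ is $\kappa_\alpha^+$-cc;
- $P_\alpha$ is ${<}\kappa_\alpha$-closed if $\alpha>0$;
- $P_\alpha=\mathrm{Add}(\kappa_\alpha,\kappa_\alpha^{+++})$ if $\alpha$ is odd.

Let $\mathbb P$ be their product with arbitrary set-sized supports. Then $|\mathbb P_{<\alpha}|\le\lambda_\alpha^+$, and $\mathbb P_{\ge\alpha}$ is ${<}\kappa_\alpha$-closed for $\alpha>0$. By Easton's standard argument ([J, Chapter 15], [R]), such a product satisfies the forcing theorem and preserves GBC. Moreover, if $G$ is generic, then

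$$\text{for }\alpha>0,\text{ every sequence of ordinals of length }{<}\kappa_\alpha\text{ in }W[G]\text{ lies in }W[G_{<\alpha}].\tag{2}$$

Apply (2) at $\alpha+1$. Since $|\mathbb P_{\le\alpha}|<\lambda_{\alpha+1}$, only finitely many cardinals in $[\lambda_\alpha,\lambda_{\alpha+1})$ can be collapsed. So $\lambda_\alpha=\aleph_{\omega\cdot\alpha}$ in every inner model between $W$ and $W[G]$. For $\alpha>0$, the forcing $\mathbb P_{\le\alpha}$ is $P_\alpha$ followed by a forcing of size ${<}\kappa_\alpha$. Hence $\kappa_\alpha$ remains regular and all cardinals in $[\kappa_\alpha,\lambda_{\alpha+1})$ are preserved.

### The model

Suppose that for each $\beta$ we are also given a name for a set $I_\beta\subseteq W$, in the product of the *even* coordinates $\le\beta$. These are the sets we shall make ordinal definable.

Let $\pi(\beta,\eta)=2\cdot\langle\beta,\eta\rangle+1$, where $\langle\cdot,\cdot\rangle$ is Gödel pairing. This is an odd ordinal greater than $\beta$. Define sets $D_\beta$ and a class $B$ by
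$$D_\beta=\{3\cdot\eta:\eta\in e_\beta\}\cup\{3\cdot\eta+1:w_\eta\in I_\beta\}\cup\{3\cdot\eta+2:\beta\in B\text{ and }w_\eta\in G_\beta\},$$
$$B=\{\pi(\beta,\eta):\eta\in D_\beta\}.$$
This is a recursion on $\beta$, because whether $\beta\in B$ depends only on the $D_{\beta'}$ with $\beta'<\beta$. In particular, $B\cap\theta$ is computed from $G_{<\theta}$.

Put $C_\theta=\{\langle\alpha,\eta\rangle:\alpha<\theta\text{ is even and }w_\eta\in G_\alpha\}$ and $C=\bigcup_\theta C_\theta$. Our model is
$$N=L[B,C]=\bigcup_\theta L[B\cap\theta,C_\theta].$$
It is an inner model of $W[G]$ satisfying ZFC. Every $e_\beta$ belongs to $L[B]$, so $W\subseteq L[B]$.

**Lemma 2.1.** *The class $B$ is definable in $N$ without parameters. Consequently $W\subseteq\mathrm{HOD}^N$, each sequence $\langle I_\beta:\beta<\theta\rangle$ lies in $\mathrm{HOD}^N$, and $N$ is a defining extension of $M$.*

*Proof.* We show that an odd $\alpha$ belongs to $B$ if and only if, in $N$, some cardinal $\mu\in[\aleph_{\omega\cdot\alpha},\aleph_{\omega\cdot(\alpha+1)})$ satisfies $2^\mu>\mu^{++}$.

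If $\alpha\in B$, then $G_\alpha\in N$, and $\mu=\kappa_\alpha$ works.

Suppose $\alpha\notin B$, and let $G^-$ be $G$ without coordinate $\alpha$. The recursion never consults $G_\alpha$. We can therefore run it in $W[G^-]$, omitting the third part of $D_\alpha$, and so $N\subseteq W[G^-]$. Let $\mu\in[\lambda_\alpha,\lambda_{\alpha+1})$ be a cardinal of $N$. By (2) for the product without $P_\alpha$, every subset of $\mu$ in $W[G^-]$ lies in $W[G_{<\alpha}]$. In $W$ there are at most $\mu^{++}$ nice $\mathbb P_{<\alpha}$-names for such subsets, and $(\mu^{+++})^W$ remains a cardinal. Thus $N$ contains no injection of $(\mu^{+++})^W$ into its power set of $\mu$. Hence $N\models 2^\mu\le\mu^{++}$.

It follows that $L[B]\subseteq\mathrm{HOD}^N$, which gives the assertions about $W$ and the $I_\beta$. The map $\beta\mapsto e_\beta$ is definable in $N$ without parameters. So is $M'$, as the class of sets coded by the even-indexed $e_\beta$. Every parameter-free definition over $M'$ can now be relativized to this class. ∎

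A *symmetry* is an automorphism $\gamma$ of $\mathbb P$ in $W$ that acts coordinatewise, is nontrivial on only finitely many coordinates, all even, and does not change the value of any $I_\beta$ when applied to a generic filter. Then $\gamma G$ and $G$ give the same $B$. They also give the same $N$, because their sets $C_\theta$ are computable from each other using parameters in $W\subseteq L[B]$.

**Lemma 2.2.**

(a) *If $\tau^G\in N$ and $N\models\varphi(\tau^G)$, there is $p\in G$ such that $N\models\varphi(\tau^{\gamma G})$ for every symmetry $\gamma$ with $p\in\gamma G$.*

(b) *Let $x\in N$. For all sufficiently large $\theta$, there are a $\mathbb P_{<\theta}$-name $\tau$ with $\tau^G=x$ and a function $\Phi$, ordinal definable in $N$, such that for every symmetry $\gamma$,*
$$\tau^{\gamma G}=\Phi\big(\langle(\gamma G)_\alpha:\alpha<\theta\text{ even}\rangle\big).$$

*Proof.* For (a), take $p\in G$ forcing that $\varphi(\tau)$ holds in the model $N$ built from the generic.

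For (b), $x$ is the $\nu$-th element in the canonical well-order of $L[B\cap\theta,C_\theta]$, for some $\nu$. Let $\tau$ name the object so described. The description uses only the even generics below $\theta$, the ordinal $\nu$, the set $B\cap\theta$, and a set-sized part of $\langle w_\eta\rangle$. The last two are in $\mathrm{HOD}^N$ and are unchanged by symmetries. ∎

We call a name as in (b) *canonical*.

## 3. The forcing at one cardinal

Work in $W$, and fix $\kappa=\kappa_\alpha$. Let $T=2^{<\kappa}$, and let $\Gamma$ be the group $2^\kappa$ under pointwise addition modulo 2. These symbols always denote the ground model sets. We have $|T|=\kappa$ and $|\Gamma|=\kappa^+$. For $t\in T$, write $t+\gamma$ for $t+\gamma{\restriction}\mathrm{len}(t)$. A *branch* of $T$ is a function $\kappa\to2$, possibly in an extension, all of whose proper initial segments lie in $T$.

When $\Gamma$ acts on a poset, an *equivariant name* is a name $\dot E$ for an equivalence relation on $\Gamma$ such that
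$$p\Vdash\gamma\mathrel{\dot E}\gamma'\quad\Longleftrightarrow\quad\delta p\Vdash(\gamma+\delta)\mathrel{\dot E}(\gamma'+\delta).$$

### Definition

We define posets $S_\xi$ with $\Gamma$-actions, for $\xi\le\kappa^{++}$, by recursion. At each $\xi<\kappa^{++}$ we choose an equivariant $S_\xi$-name $\dot E_\xi$, as specified after Lemma 3.1.

A condition in $S_\xi$ is a triple $p=(t_p,s_p,f_p)$ such that:

1. $t_p\in T$.
2. $s_p$ is a partial function from $\xi\times T$ to $2$ of size ${<}\kappa$, and $\mathrm{len}(u)\le\mathrm{len}(t_p)$ whenever $(\zeta,u)\in\operatorname{dom}s_p$.
3. $f_p$ is a partial function from $\xi\times\Gamma$ to $2$ of size ${<}\kappa$.
4. For each $\zeta<\xi$ we have $p{\restriction}\zeta\in S_\zeta$. If $f_p(\zeta,\gamma)=0$ and $f_p(\zeta,\gamma')=1$, then $p{\restriction}\zeta\Vdash\neg(\gamma\mathrel{\dot E_\zeta}\gamma')$.

Here $p{\restriction}\zeta$ keeps $t_p$ and restricts $s_p$ and $f_p$ to first coordinates below $\zeta$. Put $q\le p$ if each component of $q$ extends the corresponding component of $p$, and
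$$s_q(\zeta,u)=f_p(\zeta,\gamma)\quad\text{whenever }(\zeta,\gamma)\in\operatorname{dom}f_p,\ \ (\zeta,u)\in\operatorname{dom}s_q\setminus\operatorname{dom}s_p,\ \ u\subseteq t_q+\gamma.\tag{3}$$
The length requirement in clause 2 makes this relation transitive.

Thus the forcing adds a branch $c$ of $T$. At coordinate $\zeta$ it colours the $E_\zeta$-classes with two colours, and it writes the colour of $\gamma$ on nodes along the branch $c+\gamma$.

The action is
$$\delta p=\big(t_p+\delta,\ s_p,\ (\zeta,\gamma)\mapsto f_p(\zeta,\gamma+\delta)\big).$$
It preserves (3) by inspection, and it preserves clause 4 by induction and equivariance. Put $S(\kappa)=S=S_{\kappa^{++}}=\bigcup_{\xi<\kappa^{++}}S_\xi$. Then $|S_\xi|\le\kappa^+$ for $\xi<\kappa^{++}$, and $|S|=\kappa^{++}$.

**Lemma 3.1.** *For every $\xi\le\kappa^{++}$:*

(a) *$S_\xi$ is ${<}\kappa$-closed, with componentwise unions as lower bounds. Each $S_\zeta$ with $\zeta<\xi$ is a regular subposet.*

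(b) *For $\zeta<\xi$ and $\gamma\in\Gamma$, the conditions $p$ with $(\zeta,\gamma)\in\operatorname{dom}f_p$ are dense.*

(c) *$S_\xi$ is $\kappa^+$-cc.*

*Proof.* (a) Consider the union of a decreasing sequence of length ${<}\kappa$. By induction on $\zeta$, its restriction to $\zeta$ is a condition below the restrictions of all the terms. That restriction therefore forces the required instances of clause 4.

The same induction proves two further facts. First, if $q\in S_\zeta$ and $q\le p{\restriction}\zeta$, then the componentwise union of $q$ and $p$ is a condition below both. This gives regularity. Second, lengthening $t_p$, or enlarging $s_p$ subject to clause 2 and (3), always produces a condition.

(b) Extend $p{\restriction}\zeta$ to decide $\dot E_\zeta$ on the set $\{\gamma\}\cup\{\gamma':(\zeta,\gamma')\in\operatorname{dom}f_p\}$, and take the union with $p$. If $\gamma$ is equivalent to an element that already has a colour, give it that colour. Otherwise give it colour $0$.

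(c) Fix a well-order of $\Gamma$. Call $p$ *full* if for every $(\zeta,\gamma)\in\operatorname{dom}f_p$ there is $m$ such that $(\zeta,m)\in\operatorname{dom}f_p$ and $p{\restriction}\zeta$ forces that $m$ is the least element of the $\dot E_\zeta$-class of $\gamma$. Necessarily $f_p(\zeta,m)=f_p(\zeta,\gamma)$. By (a) and (b), closing off in $\omega$ rounds shows that the full conditions are dense.

The *support* of $p$ is the set of first coordinates occurring in $\operatorname{dom}s_p\cup\operatorname{dom}f_p$. By the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$, among any $\kappa^+$ full conditions there are two, $p$ and $q$, such that:

- $t_p=t_q$;
- $f_p\cup f_q$ is a function;
- $s_p$ and $s_q$ are identical at every coordinate common to the two supports.

Let $v$ be their union. Requirement (3) for $v\le p$ and $v\le q$ is vacuous. We check clause 4 by induction on $\zeta$. Suppose $f_v(\zeta,\gamma)=0$ and $f_v(\zeta,\gamma')=1$. By fullness, $v{\restriction}\zeta$ decides the least elements $m,m'$ of the two classes, and $f_v(\zeta,m)=0$ while $f_v(\zeta,m')=1$. So $m\ne m'$, and the classes are forced to differ. ∎

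By the chain condition, every nice $S$-name for a subset of $\Gamma\times\Gamma$ is an $S_\xi$-name for some $\xi<\kappa^{++}$. By regularity, it is equivariant for $S$ if and only if it is equivariant for $S_\xi$. Each $S_\xi$ has at most $\kappa^{++}$ such nice names. By the usual bookkeeping, using the name for equality at idle stages, we choose the $\dot E_\xi$ so that

> every equivariant $S$-name is forced equal to $\dot E_\xi$ for unboundedly many $\xi<\kappa^{++}$.

### Properties of the action

**Lemma 3.2.**

(a) *If $K\subseteq S$ is generic and $p\in K$, then $p\in\delta K$ for some $\delta\ne0$.*

(b) *Suppose $\dot E$ is equivariant and $p\Vdash\neg(0\mathrel{\dot E}\delta_0)$. Then there is $q\le p$ such that $q\wedge\delta q\Vdash\neg(\delta\mathrel{\dot E}\delta_0)$ for every $\delta\in\Gamma$.*

*Proof.* (a) Let $p'\le p$. Since $|\Gamma|=\kappa^+$, there are $\gamma\ne\gamma'$ with $\gamma p'$ and $\gamma'p'$ compatible. Then $p'$ is compatible with $\delta p'\le\delta p$, where $\delta=\gamma+\gamma'\ne0$. By density, $\delta p\in K$ for some $\delta\ne0$. Since $\delta$ is an involution, $p\in\delta K$.

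(b) Choose $\xi$ with $p\in S_\xi$ and $\Vdash\dot E_\xi=\dot E$. Extend $p$ to $q$ by setting $f_q(\xi,0)=0$ and $f_q(\xi,\delta_0)=1$. Any common extension $v$ of $q$ and $\delta q$ has $f_v(\xi,\delta)=0$ and $f_v(\xi,\delta_0)=1$. Apply clause 4. ∎

For a generic $K$, let $c$, $r$ and $g$ be the unions of the components $t_p$, $s_p$ and $f_p$, respectively, for $p\in K$. Replacing $K$ by $\delta K$ replaces $c$ by $c+\delta$ and leaves $r$ unchanged. Say that colour $i$ *recurs on a branch $y$ at $\xi$* if $r(\xi,y{\restriction}\eta)=i$ for unboundedly many $\eta<\kappa$.

Let $\mathrm{Fil}(c,r)$ be the set of $p\in S$ such that $t_p\subseteq c$, $s_p\subseteq r$, and (3) holds with $c,r$ in place of $t_q,s_q$.

**Lemma 3.3.**

(a) *Exactly one colour recurs on $c+\gamma$ at $\xi$, namely $g(\xi,\gamma)$.*

(b) *Both colours recur at $0$ on every branch $y\in W[K]$ outside $c+\Gamma$.*

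(c) *$K=\mathrm{Fil}(c,r)$. Hence $\delta K=\mathrm{Fil}(c+\delta,r)$ for all $\delta\in\Gamma$.*

*Proof.* (a) Suppose $f_p(\xi,\gamma)=i$. By (3) and $|s_p|<\kappa$, the condition $p$ forces that $1-i$ does not recur. Properly lengthen $t_p$ to some $t$, so long that $t+\gamma\ne t+\gamma'$ for every other $\gamma'$ with $(\xi,\gamma')\in\operatorname{dom}f_p$. We may then give $(\xi,t+\gamma)$ colour $i$. By density, $i$ recurs.

(b) Suppose $p_0$ forces that $\dot y$ is a branch outside $\dot c+\Gamma$. Build a decreasing sequence $\langle p_n:n<\omega\rangle$ with $\eta_n=\mathrm{len}(t_{p_n})$ strictly increasing and $\eta_1$ as large as desired. Using closure, arrange that $p_{n+1}$ decides $\dot y{\restriction}\eta_n$ and forces
$$\dot y{\restriction}\eta_{n+1}\ne(\dot c+\gamma){\restriction}\eta_{n+1}\quad\text{whenever }(0,\gamma)\in\operatorname{dom}f_{p_n}.$$
Let $p$ be the union, and put $\eta=\sup_n\eta_n$. Then $p$ forces $\dot y{\restriction}\eta=u$ for some $u$. No node of length $\eta$ has been coloured by $s_p$, and $u\ne t_p+\gamma$ whenever $(0,\gamma)\in\operatorname{dom}f_p$. So we may extend $p$ by giving $(0,u)$ either colour. By density, both colours recur.

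(c) Clearly $K\subseteq\mathrm{Fil}(c,r)$. If $p\in\mathrm{Fil}(c,r)$, then $f_p\subseteq g$ by (a). By closure and genericity, $K$ is ${<}\kappa$-directed. So some $q\in K$ extends all three components of $p$. Then (3) holds, so $q\le p$ and $p\in K$. ∎

## 4. Proof of Theorem A

Use Section 2 with $P_\alpha=S(\kappa_\alpha)$ for every even $\alpha$. Write $T_\alpha,\Gamma_\alpha,c_\alpha,r_\alpha$ for the associated objects. Let $\Gamma_\alpha$ be trivial for odd $\alpha$, and let $\Gamma_{<\theta}=\bigoplus_{\alpha<\theta}\Gamma_\alpha$ be the sum with finite supports.

For even $\beta$, let $J_\beta$ be the set of functions $a\in W$ such that:

- $\operatorname{dom}a$ is a countable set of even ordinals below $\beta$, and $a(\alpha)\in T_\alpha$;
- $a(\alpha)\subseteq c_\alpha$ for all but finitely many $\alpha\in\operatorname{dom}a$.

Put $I_\beta=(\{0\}\times r_\beta)\cup(\{1\}\times J_\beta)$ for even $\beta$, and $I_\beta=\varnothing$ for odd $\beta$. Every element of every $\Gamma_{<\theta}$ is a symmetry. Let $N$ be the resulting defining extension.

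### There is no definable well-order

Let $x\in N$. Choose an even $\alpha$ such that $x$ has a $\mathbb P_{<\alpha}$-name. Suppose some formula defines $c_\alpha$ in $N$ from $x$ and ordinals, and take $p\in G$ for this statement as in Lemma 2.2(a).

By Lemma 3.2(a), there is a nonzero $\delta\in\Gamma_\alpha$ with $p\in\delta G$. The name for $x$ has the same value under $\delta G$. So the same formula, with the same parameters, defines $c_\alpha+\delta$ in $N$. This is a contradiction, and Theorem A(2) follows.

### The orbits are ordinal definable

**Lemma 4.1.** *For every even $\theta$, the set*
$$O_\theta=\big\{\langle(\gamma G)_\alpha:\alpha<\theta\text{ even}\rangle:\gamma\in\Gamma_{<\theta}\big\}$$
*is ordinal definable in $N$.*

*Proof.* First, every branch $y\in W[G]$ of $T_\alpha$ lies in $W[G_\alpha]$. Indeed, by (2) it has a $\mathbb P_{<\alpha}$-name over $W[G_\alpha]$. Each of its proper initial segments is decided by a condition in $G_{<\alpha}$. Since $|\mathbb P_{<\alpha}|<\kappa_\alpha$ and $\kappa_\alpha$ remains regular, one condition decides unboundedly many of them, and hence decides $y$.

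By Lemma 3.3, the set $X_\alpha=c_\alpha+\Gamma_\alpha$ therefore consists of exactly those branches of $T_\alpha$ in $N$ on which only one colour of $r_\alpha$ recurs at $0$. By Lemma 2.1, $\langle X_\alpha:\alpha<\theta\text{ even}\rangle$ is OD in $N$.

For $z\in\prod_{\alpha<\theta\text{ even}}X_\alpha$, the following are equivalent:

(i) $z_\alpha=c_\alpha$ for all but finitely many $\alpha$;

(ii) for each $a\in J_\theta$, we have $a(\alpha)\subseteq z_\alpha$ for all but finitely many $\alpha\in\operatorname{dom}a$.

Clearly (i) implies (ii). If (i) fails, choose distinct $\alpha_n$ and proper initial segments $a(\alpha_n)$ of $c_{\alpha_n}$ with $a(\alpha_n)\not\subseteq z_{\alpha_n}$, for $n<\omega$. Since $\mathbb P$ is countably closed, $a\in W$. So $a\in J_\theta$, and (ii) fails.

Thus the set of $z$ satisfying (i) is OD in $N$. By Lemma 3.3(c), $O_\theta$ is its image under $z\mapsto\langle\mathrm{Fil}(z_\alpha,r_\alpha)\rangle_\alpha$. ∎

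### Separation in the product

**Lemma 4.2.** *Let $\tau,\sigma$ be $\mathbb P_{<\theta}$-names, and suppose $p\in\mathbb P_{<\theta}$ forces $\tau\ne\sigma$. There is $q\le p$ in $\mathbb P_{<\theta}$ such that*
$$q\wedge\gamma q\Vdash\tau\ne\gamma\sigma\qquad\text{for every }\gamma\in\Gamma_{<\theta}.$$

*Proof.* Work in $W$. We build a decreasing sequence $\langle q_\alpha:\alpha\le\theta\rangle$ with $q_0=p$, such that $q_\beta{\restriction}\alpha=q_\alpha{\restriction}\alpha$ whenever $\alpha\le\beta$, and
$$q_\alpha\wedge\gamma q_\alpha\Vdash\tau\ne\gamma\sigma\qquad\text{for every }\gamma\in\Gamma_{<\alpha}.\tag{$*_\alpha$}$$
Note that $(*_\alpha)$ persists when the condition is strengthened.

At a limit $\alpha$, each coordinate below $\alpha$ has stabilized. At each coordinate $\beta\ge\alpha$ we take a lower bound, using $\alpha<\kappa_\beta$. Since group elements have finite support, $(*_\alpha)$ follows from the earlier instances. If $\alpha$ is odd, put $q_{\alpha+1}=q_\alpha$.

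Now let $\alpha<\theta$ be even. Write
$$q_\alpha=(l,m,u)\in\mathbb P_{<\alpha}\times P_\alpha\times\mathbb P_{(\alpha,\theta)}.$$
The last factor is ${<}\kappa_{\alpha+1}$-closed, while the first two factors and $\Gamma_{<\alpha+1}$ have size less than $\lambda_{\alpha+1}$. By successively strengthening $u$, we therefore obtain $u'\le u$ such that for all $\gamma\in\Gamma_{<\alpha}$ and $\delta\in\Gamma_\alpha$,
$$\{(l',m'):(l',m',u')\text{ decides }\tau=\delta\gamma\sigma\}\ \text{ is dense in }\mathbb P_{<\alpha}\times P_\alpha.\tag{4}$$

**Claim.** *Let $\gamma\in\Gamma_{<\alpha}$, let $l'\le l,\gamma l$, and let $m_0\le m$. There is $m_1\le m_0$ such that*
$$\text{there are no }\delta\in\Gamma_\alpha\text{ and }m'\le m_1,\delta m_1\text{ with }(l',m',u')\Vdash\tau=\delta\gamma\sigma.\tag{5}$$

*Proof of the claim.* Put $\rho=\gamma\sigma$. We may assume that there are $\bar m\le m_0$ and $\delta_0\in\Gamma_\alpha$ with $(l',\bar m,u')\Vdash\tau=\delta_0\rho$, since otherwise $m_1=m_0$ works.

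Define a $P_\alpha$-name $\dot E$ by declaring, for generic $K\subseteq P_\alpha$, that
$$\delta\mathrel{\dot E^K}\delta'\quad\Longleftrightarrow\quad(l',m',u')\Vdash\delta\rho=\delta'\rho\ \text{ for some }m'\in K.$$
This is an equivalence relation because $K$ is a filter. The name is equivariant because $\Gamma_\alpha$ fixes $l'$ and $u'$.

We have $\bar m\Vdash\neg(0\mathrel{\dot E}\delta_0)$. Otherwise some $m'\le\bar m$ would satisfy $(l',m',u')\Vdash\tau=\delta_0\rho=\rho$. This contradicts $(*_\alpha)$, since $(l',m',u')$ extends both $q_\alpha$ and $\gamma q_\alpha$.

By Lemma 3.2(b), choose $m_1\le\bar m$ with $m_1\wedge\delta m_1\Vdash\neg(\delta\mathrel{\dot E}\delta_0)$ for all $\delta$. If $\delta$ and $m'$ violated (5), then $(l',m',u')$ would force $\delta\rho=\tau=\delta_0\rho$. So $m'$ would force $\delta\mathrel{\dot E}\delta_0$, a contradiction. This proves the claim.

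There are fewer than $\kappa_\alpha$ pairs $(\gamma,l')$, and (5) persists when $m_1$ is strengthened. By closure, a single $m^*\le m$ satisfies (5) for all pairs with $l'\le l,\gamma l$. Put $q_{\alpha+1}=(l,m^*,u')$.

Suppose a common extension of $q_{\alpha+1}$ and $\delta\gamma q_{\alpha+1}$ forces $\tau=\delta\gamma\sigma$. By (4), we can strengthen its first two components to $(l',m')$ so that $(l',m',u')$ decides this equation. The decision must be positive, by compatibility. But $l'\le l,\gamma l$ and $m'\le m^*,\delta m^*$, contrary to (5). Hence $(*_{\alpha+1})$ holds.

Finally, take $q=q_\theta$. ∎

### The model is Leibnizian

Let $x\ne y$ in $N$. For a large even $\theta$, choose canonical $\mathbb P_{<\theta}$-names $\tau$ for $x$ and $\sigma$ for $y$. By density, some $q\in G_{<\theta}$ satisfies the conclusion of Lemma 4.2. Put
$$Y=\{\sigma^{\gamma G}:\gamma\in\Gamma_{<\theta}\text{ and }q\in\gamma G\}.$$

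Taking $\gamma=0$ shows that $y\in Y$. If $q\in\gamma G$, then both $q$ and $\gamma q$ lie in $G$, so
$$x=\tau^G\ne(\gamma\sigma)^G=\sigma^{\gamma G}.$$
Hence $x\notin Y$.

Let $\Phi$ be the OD function associated with $\sigma$ in Lemma 2.2(b). Symmetries do not move the odd coordinates, so
$$Y=\{\Phi(\vec K):\vec K\in O_\theta\text{ and }q(\alpha)\in K_\alpha\text{ for all even }\alpha<\theta\}.$$
By Lemma 4.1 and $q\in W\subseteq\mathrm{HOD}^N$, the set $Y$ is OD in $N$. Thus $N\models\mathrm{LM}$.

Every ordinal is definable in $N$ without parameters, by Lemma 2.1. So $Y$ is too, and $N$ is Leibnizian. This proves Theorem A. ∎

## 5. Proof of Theorem B

Work in $W$. In this section, $\Gamma$ is a countable subgroup of $\mathrm{Aut}(\mathbb Q,<)$ that contains an extension of every finite order-preserving partial map. Each such map then has infinitely many extensions in $\Gamma$.

A *$\Gamma$-algebra* is a Boolean algebra $\mathbb A$ with a $\Gamma$-action. The action extends to the completion $\overline{\mathbb A}$. We shall preserve the following property.

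> **(H)** For every nonzero $b\in\mathbb A$ and every finite order-preserving partial map $h$ of $\mathbb Q$, there is $\gamma\in\Gamma$ extending $h$ with $b\wedge\gamma b\ne0$.

Applying (H) repeatedly gives the following. For any $b\neq 0$ and $h_1,\dots,h_k$, there are $\delta_j\supseteq h_j$ in $\Gamma$ with $\bigwedge_j\delta_jb\ne0$.

Let $\mathbb A_0$ be the free Boolean algebra on generators $v_{\gamma,n}$, for $\gamma\in\Gamma$ and $n<\omega$, with action $\varepsilon v_{\gamma,n}=v_{\varepsilon\gamma,n}$. It adds distinct Cohen reals $c_\gamma$, where $c_\gamma(n)=1$ if and only if $v_{\gamma,n}$ is in the generic. It satisfies (H): if $b$ involves only group indices in a finite set $F$, choose $\gamma\supseteq h$ with $\gamma F\cap F=\varnothing$.

### Ordering a quotient

A *pattern* over $\mathbb A$ is a Boolean-valued equivalence relation $\langle E_{\gamma,\delta}\rangle_{\gamma,\delta\in\Gamma}$ on $\Gamma$, with values in $\overline{\mathbb A}$, such that $\varepsilon E_{\gamma,\delta}=E_{\varepsilon\gamma,\varepsilon\delta}$. An *ordering* of this pattern is a Boolean-valued total preorder $\langle L_{\gamma,\delta}\rangle$ on $\Gamma$ such that
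$$L_{\gamma,\delta}\wedge L_{\delta,\gamma}=E_{\gamma,\delta}\qquad\text{and}\qquad\varepsilon L_{\gamma,\delta}=L_{\varepsilon\gamma,\varepsilon\delta}.$$

**Lemma 5.1.** *Let $\mathbb A$ be a countable $\Gamma$-algebra satisfying (H), and let $E$ be a pattern over it. Then $\mathbb A$ is a regular $\Gamma$-subalgebra of a countable $\Gamma$-algebra $\mathbb C$ that satisfies (H) and contains an ordering of $E$.*

*Proof.* Adjoin the elements $E_{\gamma,\delta}$ to $\mathbb A$. The original algebra is dense in the resulting one, so (H) persists. We may thus assume that these elements lie in $\mathbb A$.

Consider the pairs $(U,\preceq)$ in which $U$ is an ultrafilter on $\mathbb A$ and $\preceq$ is a total preorder on $\Gamma$ whose associated equivalence relation is $\{(\gamma,\delta):E_{\gamma,\delta}\in U\}$. They form a closed invariant subspace of $\mathrm{Stone}(\mathbb A)\times2^{\Gamma\times\Gamma}$ that projects onto $\mathrm{Stone}(\mathbb A)$. Its clopen algebra $\mathbb C'$ is therefore a countable $\Gamma$-algebra extending $\mathbb A$. The clopen sets $L_{\gamma,\delta}=\{(U,\preceq):\gamma\preceq\delta\}$ form an ordering of $E$.

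Choose an invariant ideal $\mathcal I$ of $\mathbb C'$ maximal subject to $\mathcal I\cap\mathbb A=\{0\}$, and put $\mathbb C=\mathbb C'/\mathcal I$. This still contains $\mathbb A$ and an ordering of $E$. By maximality, for each nonzero $u\in\mathbb C$ there are $b\in\mathbb A$ and $\gamma_1,\dots,\gamma_n\in\Gamma$ with
$$0\ne b\le\gamma_1u\vee\dots\vee\gamma_nu.\tag{6}$$

*Regularity.* Suppose $u\neq 0$ is disjoint from every member of a maximal antichain $D$ of $\mathbb A$. Choose a nonzero $b'\le b$ in $\mathbb A$ lying below a member of each $\gamma_iD$. Then $b'$ is disjoint from every $\gamma_iu$, contrary to (6).

*Property (H).* Fix $u\ne0$, witnesses to (6), and a nonempty finite order-preserving map $h$. Put
$$F=\bigcup_{i\le n}\gamma_i[\operatorname{dom}h\cup\operatorname{ran}h].$$
By Ramsey's theorem, choose a finite $R\subseteq\mathbb Q$ such that every $n$-colouring of its $|F|$-element subsets has a homogeneous set of size $2|F|$. Identify these subsets with the order embeddings $k:F\to R$.

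By (H) for $\mathbb A$, choose $\delta_k\supseteq k$ for all such $k$ so that $\bigwedge_k\delta_kb\ne0$. Let $U$ be an ultrafilter on $\mathbb C$ containing this meet. By (6), we may colour each $k$ with an index $i$ such that $\delta_k\gamma_iu\in U$. Let $R_0$ be homogeneous of size $2|F|$, with colour $i$.

Extend $\gamma_ih\gamma_i^{-1}$ to an automorphism $\hat h$ of $(\mathbb Q,<)$, and choose an order embedding $j:F\cup\hat h[F]\to R_0$. Put $k=j{\restriction}F$ and $k'=(j\circ\hat h){\restriction}F$. For $d\in\operatorname{dom}h$ we have $k'(\gamma_id)=k(\gamma_ih(d))$. Hence
$$\gamma=(\delta_k\gamma_i)^{-1}\delta_{k'}\gamma_i$$
extends $h$. Both $\delta_k\gamma_iu$ and $\delta_{k'}\gamma_iu$ belong to $U$, so $u\wedge\gamma u\ne0$. ∎

### Coding an invariant set of reals

Suppose $\mathbb A_0$ is a regular $\Gamma$-subalgebra of $\mathbb A$. For $b\in\mathbb A$ and a generic $K\subseteq\mathbb A$, put
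$$Y_b=\{c_\gamma:\gamma b\in K\}.$$
Say that $r:2^{<\omega}\to2$ *accepts* a real $y$ if $r(y{\restriction}n)=0$ for all sufficiently large $n$.

**Lemma 5.2.** *Suppose in addition that $\mathbb A$ is countable and satisfies (H), and let $b\in\mathbb A$. Then $\mathbb A$ is a regular $\Gamma$-subalgebra of a countable $\Gamma$-algebra that satisfies (H) and adds a function $r:2^{<\omega}\to2$ such that:*

- *translating the generic does not change $r$;*
- *the reals of $W[K]$ accepted by $r$ are exactly the members of $Y_b$, where $K$ is the induced generic on $\mathbb A$.*

*Proof.* Use conditions $(p,s,F)$, where $0\ne p\in\mathbb A$, $s:2^{<n}\to2$ for some $n$, $F\subseteq\Gamma$ is finite, and $p\le\gamma b$ for all $\gamma\in F$. Put $(p',s',F')\le(p,s,F)$ if $p'\le p$, $s'\supseteq s$, $F'\supseteq F$, and
$$p'\Vdash u\not\subseteq\dot c_\gamma\quad\text{whenever }\gamma\in F,\ u\in\operatorname{dom}s'\setminus\operatorname{dom}s,\ s'(u)=1.$$
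Let $\varepsilon(p,s,F)=(\varepsilon p,s,\varepsilon F)$. The map $p\mapsto(p,\varnothing,\varnothing)$ is an equivariant regular embedding, since the first component of a condition can be strengthened freely.

Take the subalgebra of the completion generated by these conditions. It is countable. It satisfies (H), because if $p\wedge\varepsilon p\ne0$ then $(p\wedge\varepsilon p,s,F\cup\varepsilon F)$ extends both $(p,s,F)$ and its translate.

Let $r$ be the union of the components $s$ in the generic. It is unchanged by translation. If $\gamma b\in K$, then by density $\gamma$ enters $F$, so $r$ accepts $c_\gamma$.

Conversely, let $(p,s,F)$ be a condition and $\dot y$ an $\mathbb A$-name for a real with $p\Vdash\dot y\notin\dot Y_b$. Strengthen $p$ to decide an arbitrarily long initial segment $u\notin\operatorname{dom}s$ of $\dot y$ and to force $u\not\subseteq\dot c_\gamma$ for all $\gamma\in F$. Extend $s$ with value $1$ at $u$ and $0$ at the other new nodes. By density, $r$ does not accept $y$. ∎

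### The iteration

Starting from $\mathbb A_0$, build a chain $\langle\mathbb A_\xi:\xi<\omega_1\rangle$. Use Lemma 5.1 or Lemma 5.2 at successor stages, and take unions at limits. Property (H) and the regularity of the earlier algebras pass to unions. Let $\mathbb A=\bigcup_\xi\mathbb A_\xi$.

The algebra $\mathbb A$ is ccc. Given a maximal antichain $D$, close off to find $\xi<\omega_1$ such that $D\cap\mathbb A_\xi$ is maximal in $\mathbb A_\xi$. By regularity it is maximal in $\mathbb A$, so it equals $D$. Consequently every pattern over $\mathbb A$, and every nice name for a real, appears at a countable stage.

By CH there are at most $\aleph_1$ patterns over each $\mathbb A_\xi$. Bookkeeping therefore lets us arrange that:

- every pattern over $\mathbb A$ has an ordering in $\mathbb A$;
- each $b\in\mathbb A$ is treated by Lemma 5.2 at an unbounded set $Z_b$ of stages.

Let $r_\xi$ be the function added at a stage $\xi$ of the second kind.

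Apply Section 2 with $P_0=\mathbb A\setminus\{0\}$ and all other even factors trivial. Put $I_0=\{(\xi,u,i):r_\xi(u)=i\}$, and $I_\beta=\varnothing$ for $\beta>0$. The elements of $\Gamma$, acting on coordinate $0$, are symmetries. Let $N$ be the resulting defining extension.

**The orbit $O=\{\gamma G_0:\gamma\in\Gamma\}$ is OD in $N$.** By (2), every real of $N$ lies in $W[G_0]$, and hence in some $W[G_0\cap\mathbb A_\xi]$. By Lemma 5.2, in $N$ we have
$$Y_b=\{y\in2^\omega:r_\xi\text{ accepts }y\text{ for every }\xi\in Z_b\}.$$
So $\langle Y_b:b\in\mathbb A\rangle$ is OD, by Lemma 2.1. Now $Y_1=\{c_\gamma:\gamma\in\Gamma\}$, and $\{b:c_\gamma\in Y_b\}=\gamma^{-1}G_0$. Therefore
$$O=\big\{\{b:y\in Y_b\}:y\in Y_1\big\},$$
which is OD.

**The universe has a definable linear order.** Let $x\in N$ have a canonical $\mathbb P_{<\theta}$-name, with $\theta>0$. Let $H$ be the part of $G$ on the coordinates in $(0,\theta)$. Over $W[H]$, this name becomes an $\mathbb A$-name $\tau$. By Lemma 2.2(b), the function $K\mapsto\tau^K$ on $O$ is OD in $N$. So its range $X$ is an OD set containing $x$.

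By closure, $H$ adds no subsets of $\mathbb A$ and no countable sequences of elements of $W$. Hence the Boolean values
$$E_{\gamma,\delta}=[\![\gamma\tau=\delta\tau]\!],$$
computed in $W[H]$, form a pattern in $W$. Let $L$ be an ordering of it in $\mathbb A$. For $K\in O$, define
$$\tau^{\gamma^{-1}K}\le_K\tau^{\delta^{-1}K}\quad\Longleftrightarrow\quad L_{\gamma,\delta}\in K.$$
Since $(\gamma\tau)^K=\tau^{\gamma^{-1}K}$, this is a well-defined linear order of $X$.

It does not depend on $K$. Indeed, if $K'=\varepsilon^{-1}K$, then $\gamma^{-1}K'=(\varepsilon\gamma)^{-1}K$, and $L_{\gamma,\delta}\in K'$ if and only if $L_{\varepsilon\gamma,\varepsilon\delta}\in K$. Since $L\in W\subseteq\mathrm{HOD}^N$, the order is OD in $N$.

Thus every $x\in N$ belongs to the field of an OD linear order. Let $i(x)$ be the least index of such an order in the canonical enumeration of OD. Compare $x$ and $y$ first by $i(x)$ and $i(y)$. If these are equal, compare them by the order with that index. This defines a linear order of $N$ without parameters.

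**There are indiscernibles.** For $t\in\mathbb Q$, put
$$a_t=\{c_\delta:\delta(0)=t\}.$$
These sets are countable, nonempty and pairwise disjoint. Evaluating their natural names by $\gamma^{-1}G$ replaces $c_\delta$ by $c_{\gamma\delta}$, and so replaces $a_t$ by $a_{\gamma(t)}$.

Suppose $N\models\varphi(a_{t_1},\dots,a_{t_n},\vec\beta)$, where $t_1<\dots<t_n$ and $\vec\beta$ are ordinals. Take $p\in G$ for this statement as in Lemma 2.2(a). Let $t_1'<\dots<t_n'$. By (H) and density, some $\gamma\in\Gamma$ sends each $t_i$ to $t_i'$ and satisfies $\gamma(p(0))\in G_0$. Then $p\in\gamma^{-1}G$, so
$$N\models\varphi(a_{t_1'},\dots,a_{t_n'},\vec\beta).$$
This proves Theorem B. ∎

## 6. Consequences

The model of Theorem A, with its parametrically definable classes, satisfies Gödel–Bernays set theory with choice for sets, and it has a global linear order but no global well-order. This recovers the statement announced in [HPS]. The same separation holds with impredicative comprehension.

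**Corollary 6.1.** *If an inaccessible cardinal is consistent with ZFC, then Kelley–Morse set theory, formulated with choice for sets only, is consistent with the existence of a linear order of $V$ together with the failure of global choice.*

*Proof.* Run the construction of Section 4 over a model $W$ of $V=L$ with an inaccessible $\delta$. By (2), $\delta$ remains inaccessible, and each element of $V_\delta^N$ has a $\mathbb P_{<\alpha}$-name for some $\alpha<\delta$.

Take as classes the subsets of $V_\delta^N$ that are OD in $N$ from an element of $V_\delta^N$. This collection is itself OD, so it satisfies full comprehension. Replacement holds by inaccessibility. The collection contains a linear order of $V_\delta^N$, by LM. A well-order in it would make every $c_\alpha$ with $\alpha<\delta$ ordinal definable from one element of $V_\delta^N$. This contradicts the proof of Theorem A(2). ∎

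*Ehrenfeucht's lemma* holds in a model if, whenever $b\ne a$ is definable from $a$, the elements $a$ and $b$ have different types. Fuchs, Gitman and Hamkins ask whether this implies $V=\mathrm{HOD}$ [FGH, §2]. The lemma holds trivially in every Leibnizian model, so Theorem A gives a negative answer even for ZFC.

**Corollary 6.2.** *If ZFC is consistent, then Ehrenfeucht's lemma holds in some model of ZFC that has no global well-order definable from parameters.*

One natural question is not settled here. In the model of Theorem B, every set is ordinal definable from a single real. Can a model of ZFC have a definable linear order of its universe but no injection into the sets of ordinals that is definable *with parameters*?
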